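\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath,stmaryrd,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{\mathopen{\interleave}#1\mathclose{\interleave}}

\begin{document}

\title{A Short Proof of Weighted Regularity in the Dirichlet Problem
for Backward Stochastic Partial Differential Equations}
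\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Du and Tang solves the Dirichlet problem for super-parabolic
backward stochastic partial differential equations in Sobolev spaces weighted
by the distance to the boundary. The full theorem is proved here from the
energy inequality, Hardy's inequality and one interior difference quotient.
\end{abstract}

{\bf Abbreviated Title.} Weighted regularity for BSPDEs

\section{Introduction}

The subject of this paper is the backward stochastic partial differential
equation (BSPDE)
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
dp=-\big[a^{ij}D_{ij}p+b^iD_ip-cp+\sigma^{ik}D_iq^k+\nu^kq^k+F\big]dt
+q^kdW^k_t,\\[3pt]
p|_{\partial\cD}=0,\qquad p(T,\cdot)=\phi,
\end{array}\right.
\end{equation}
posed on $[0,T]\times\cD$ for a possibly unbounded domain $\cD\subset\bR^d$.
Here $W$ is a Wiener process, the coefficients and the data are random
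fields, and one looks for a pair $(p,q)$ adapted to the filtration of $W$.

Such equations are the infinite-dimensional counterpart of the backward SDEs
of Pardoux-Peng \cite{PaPe90}. They describe adjoint processes in control
under partial observation (Bensoussan \cite{Bens92}), and their nonlinear
versions describe value functions in non-Markovian control (Peng
\cite{Peng92}).

For $\cD=\bR^d$, Sobolev regularity was studied by Zhou \cite{Zhou92} and
Du-Meng \cite{DuMe10}, among others. For smooth domains, Du-Tang
\cite{DuTa09} obtained estimates of every order in weighted spaces, adapting
the theory of Krylov \cite{Kryl94} for forward equations. Their proof first
treats an equation with a parameter on the half line. It reaches the half
space by the Fourier transform, variable coefficients by an iteration, and
$\cD$ by flattening the boundary and patching local estimates. In
\cite[Section 3.2]{DuTa12} the same authors proved a variant, for data that
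are less singular at the boundary, by a direct induction on the order of
differentiation. Each step of that induction invokes their theorem on $H^2$
solvability up to the boundary, whose proof uses odd reflection and the method
of continuation.

We prove the theorem of \cite{DuTa09} with no regularity theory on the half
line, the half space or the whole space, and without changing coordinates in
the equation. Let $\psi$ be the weight, which is comparable to the distance to
$\partial\cD$ near the boundary. Differentiate the equation $m$ times and
multiply it by $\psi^{m+1}$, cut off at the level $\psi=\eps$. The new free
term is bounded in $L^2$, uniformly in $\eps$, by quantities known from the
previous step. The new solution vanishes near $\partial\cD$, so it can be
translated in every direction. The energy inequality for its difference
quotients then gives the next derivative, together with its continuity in
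time.

The form of the induction comes from \cite{DuTa12}, which is the closest
earlier work. What we add is that an elementary interior estimate (Lemma
\ref{lem:int}) can replace the boundary $H^2$ theorem in it. For forward
equations, Kim \cite{Kim14} showed that the boundary need enter only through
Hardy's inequality; he gains derivatives by rescaling dyadic layers and
applying the whole-space theory. The method of difference quotients is due to
Nirenberg \cite{Nire55}, and is used on the line in \cite{DuTa09}. The
Galerkin construction of weak solutions is standard (see
\cite{Zhou92,DuMe10}), and we include it for completeness. Apart from basic
analysis and martingale inequalities, we quote only It\^o's formula for the
square of the norm and the solvability of finite-dimensional linear backward
SDEs.

Section 2 contains the setting, the theorem and Hardy's inequality. The energy
inequality is proved in Section 3 and the interior estimate in Section 4.
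Section 5 carries out the induction.

\section{Main results}

Fix $T>0$, an integer $n\geq0$, and constants $K>1$ and
$\rho_0,\kappa\in(0,1)$. The Wiener process $W$ has dimension $d_1$ and is
defined on a complete probability space $(\Omega,\sF,P)$. We write
$\{\sF_t\}$ for its augmented natural filtration and $\sP$ for the predictable
$\sigma$-algebra.

Repeated indices are summed. The symbols $D_i$, $D_{ij}$, $D^\alpha$ denote
weak derivatives in $x$, and $D^ru$ is the array of all derivatives of order
$r$. Vectors, matrices and arrays carry the Euclidean norm of their entries.
We put $\rho(x)=\operatorname{dist}(x,\partial\cD)$, denote open balls by
$B_r(x)$, and set $B_+=B_1(0)\cap\{x^1>0\}$.

The spaces $L^2$, $H^1_0$, $H^{-1}$ are taken over $\cD$. We write $\|\cdot\|$
for the norm of $L^2$, and $(\cdot,\cdot)$ both for its inner product and for
the pairing of $H^{-1}$ with $H^1_0$. Let $\bH^0$, $\bH^1_0$, $\bH^{-1}$ be
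the spaces of predictable processes, square integrable on
$\Omega\times(0,T)$, with values in $L^2$, $H^1_0$, $H^{-1}$ respectively, and
let $\bL=L^2(\Omega,\sF_T,L^2)$. The same symbols serve for vector-valued
functions. The \emph{energy space} $\cX$ is the Banach space of pairs
$(u,v)\in\bH^1_0\times\bH^0$, with $v=(v^1,\dots,v^{d_1})$, such that
$u\in C([0,T],L^2)$ a.s. and
\[
\|(u,v)\|_{\cX}^2=E\sup_{t\leq T}\|u(t)\|^2+\|Du\|_{\bH^0}^2
+\|v\|_{\bH^0}^2<\infty .
\]

We use It\^o's formula in its usual forward form (Krylov-Rozovskii
\cite{KrRo81}; see also \cite[Theorem 4.2.5]{PrRo07}).

\begin{lem}\label{lem:ito}
Let $s\in[0,T)$, $u_s\in L^2(\Omega,\sF_s,L^2)$, $w\in\bH^{-1}$ and
$v\in\bH^0$. Suppose that
\[
u(t)=u_s+\int_s^tw(r)\,dr+\int_s^tv^k(r)\,dW^k_r
\]
agrees a.e. on $\Omega\times(s,T)$ with an element of $\bH^1_0$. Then
$u\in C([s,T],L^2)$ a.s., $E\sup_{s\leq t\leq T}\|u(t)\|^2<\infty$, and
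\[
d\|u\|^2=\big[2(w,u)+\|v\|^2\big]dt+2(u,v^k)\,dW^k_t .
\]
\end{lem}

The hypotheses are as follows.

\begin{ass}\label{ass:1}
The symmetric $d\times d$ matrix $a$, the $d\times d_1$ matrix $\sigma$, the
vectors $b\in\bR^d$, $\nu\in\bR^{d_1}$ and the scalars $c$, $F$ are real
$\sP\times B(\cD)$-measurable functions. The terminal value $\phi$ is real and
$\sF_T\times B(\cD)$-measurable.
\end{ass}

\begin{ass}\label{ass:2}
(i) The weight $\psi$ has finite norm in $C^{n+2}(\bar\cD)$. It satisfies
$\psi\geq\kappa(\rho_0\wedge\rho)$ on $\cD$, and $\psi\leq\kappa^{-1}\rho$
where $\rho\leq\rho_0$.

(ii) Each $x\in\partial\cD$ admits a one-to-one $C^1$ map $\Phi:2B_+\to\cD$
with
\[
\Phi(B_+)\supset B_{4\rho_0}(x)\cap\cD,\qquad
\kappa|\xi|^2\leq|(D\Phi)\xi|^2\leq\kappa^{-1}|\xi|^2\quad(\xi\in\bR^d).
\]
\end{ass}

\begin{ass}\label{ass:3}
The equation is super-parabolic:
$\kappa I+\sigma\sigma^*\leq2a\leq\kappa^{-1}I$. For $|\alpha|\leq n$ and
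$|\beta|\leq n+1$,
\begin{gather*}
\psi^{|\alpha|}\big(|D^\alpha a|+|D^\alpha b|+|D^\alpha\sigma|\big)
+\psi^{|\alpha|+1}\big(|D^\alpha c|+|D^\alpha\nu|\big)\leq K,\\
\psi^{|\alpha|+1}D^\alpha F\in\bH^0,\qquad\psi^{|\beta|}D^\beta\phi\in\bL .
\end{gather*}
\end{ass}

\begin{ass}\label{ass:4}
$|Da|+|D\sigma|+|c|+|\nu|\leq K$.
\end{ass}

These assumptions are in force throughout. Since $a$ and $\sigma$ are locally
Lipschitz in $x$, they multiply elements of $H^{-1}_{loc}$ by duality, and the
product rule holds. The differential operator in \eqref{eq:main} is therefore
\begin{align*}
\cL(u,v)&=\cA(u,v)+(b^j-D_ia^{ij})D_ju-cu+(\nu^k-D_i\sigma^{ik})v^k,\\
\text{where}\quad\cA(u,v)&=D_i\big(a^{ij}D_ju+\sigma^{ik}v^k\big).
\end{align*}
Both $\cL$ and $\cA$ are bounded from $\bH^1_0\times\bH^0$ to $\bH^{-1}$. For
$\cM\in\{\cL,\cA\}$, $f\in\bH^{-1}$ and $g\in\bL$, consider
\begin{equation}\label{eq:gen}
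du=-[\cM(u,v)+f]\,dt+v^kdW^k_t,\qquad u|_{\partial\cD}=0,\qquad u(T)=g .
\end{equation}
Eq.~\eqref{eq:main} is the case $\cM=\cL$, $f=F$, $g=\phi$.

\begin{defn}
A solution of \eqref{eq:gen} is a pair $(u,v)\in\bH^1_0\times\bH^0$ such that,
for each $t\in[0,T]$ and each $\eta\in H^1_0$ (equivalently, each
$\eta\in C_0^\infty(\cD)$), almost surely
\begin{equation}\label{eq:weak}
(u(t),\eta)=(g,\eta)+\int_t^T(\cM(u,v)+f,\eta)\,ds
-\int_t^T(v^k,\eta)\,dW^k_s .
\end{equation}
\end{defn}

With $Q=(0,T)\times\cD$, the weighted norms are
\[
\|u\|_{m,\cD}^2=\sum_{|\alpha|\leq m}\|\psi^{|\alpha|}D^\alpha u\|^2,\qquad
\tn{u}_{m,\cD}^2=E\|u\|_{m,\cD}^2,\qquad
\tn{u}_{m,Q}^2=E\int_0^T\|u(t)\|_{m,\cD}^2\,dt .
\]

\begin{thm}[{Du-Tang \cite[Theorem 2.3]{DuTa09}}]\label{thm:main}
Under Assumptions \ref{ass:1}--\ref{ass:4}, Eq.~\eqref{eq:main} has exactly
one solution $(p,q)\in\bH^1_0\times\bH^0$. For $|\beta|\leq n+1$ it satisfies
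\begin{equation}\label{eq:incl}
\psi^{|\beta|}D^\beta Dp,\ \psi^{|\beta|}D^\beta q\in\bH^0,\qquad
\psi^{|\beta|}D^\beta p\in C([0,T],L^2)\quad\text{a.s.};
\end{equation}
in particular $\psi D^2p,\ \psi Dq\in\bH^0$. Furthermore,
\begin{equation}\label{eq:est}
\tn{Dp}_{n+1,Q}^2+E\sup_{t\leq T}\|p(t)\|_{n+1,\cD}^2+\tn{q}_{n+1,Q}^2
\leq C\big(\tn{\psi F}_{n,Q}^2+\tn{\phi}_{n+1,\cD}^2\big),
\end{equation}
with $C$ determined by $n,K,\rho_0,\kappa,T$ and the $C^{n+2}(\bar\cD)$ norm
of $\psi$.
\end{thm}

The theorem is proved in Section 5.

\begin{rmk}
In \cite{DuTa09} the boundary and the maps $\Phi$ are of class $C^{n+2}$.
Assumption \ref{ass:2}(ii) retains only the part of that hypothesis which we
use. All other hypotheses are unchanged.
\end{rmk}

\begin{rmk}
From now on $C$ denotes constants with the dependence stated in the theorem.
None depends on $d_1$. The dimension $d$ need not be listed, because
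Assumption \ref{ass:3} gives $\kappa\sqrt d/2\leq|a|\leq K$.
\end{rmk}

The maps $\Phi$ are needed only for Hardy's inequality. This is classical, but
we recall a proof, since $\cD$ may be unbounded.

\begin{lem}\label{lem:hardy}
For $u\in H^1_0$ we have $\|u/\psi\|\leq C(\|u\|+\|Du\|)$.
\end{lem}

\begin{proof}
By Fatou's lemma we may take $u\in C_0^\infty(\cD)$. Suppose first that $u$ is
supported in $B_{4\rho_0}(x)$ with $x\in\partial\cD$. The corresponding $\Phi$
is a diffeomorphism onto an open subset of $\cD$, so
$w=u\circ\Phi\in C^1_0(B_+)$. Let $y\in B_+$ and $r<y^1$. A segment from
$\Phi(y)$ to $\partial\cD$ contains the image of a curve from $y$ to
$\partial B_r(y)$, so its length is at least $\sqrt\kappa\,r$. Hence
$\psi(\Phi(y))\geq\kappa^{3/2}\rho_0\,y^1$. The claim now follows by a change
of variables from the one-dimensional Hardy inequality, which gives
$\int|w/y^1|^2dy\leq4\int|D_1w|^2dy$.

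In general, fix $\theta\in C_0^\infty(B_{\rho_0}(0))$ with $\int\theta^2=1$
and put $u_z=\theta(\cdot-z)u$. Then
$\|u_z/\psi\|^2\leq C(\|u_z\|^2+\|Du_z\|^2)$ for all $z\in\bR^d$. For
$\rho(z)<2\rho_0$ this is the case just treated, and otherwise
$\psi\geq\kappa\rho_0$ on the support of $u_z$. Integrate over $z$.
\end{proof}

\section{The equation in the energy space}

\begin{lem}\label{lem:energy}
For $f\in\bH^{-1}$ and $g\in\bL$, Eq.~\eqref{eq:gen} has exactly one solution.
It has a version in $\cX$, and
\begin{equation}\label{eq:energy}
\|(u,v)\|_{\cX}\leq C\big(\|f\|_{\bH^{-1}}+\|g\|_{\bL}\big).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1.} We prove \eqref{eq:energy} for a solution in $\cX$. For
$\xi\in\bR^d$ and $z\in\bR^{d_1}$, super-parabolicity gives
$|z|^2\leq2|z+\sigma^*\xi|^2+2\kappa^{-1}|\xi|^2$, and therefore
\[
2a^{ij}\xi^i\xi^j+2\sigma^{ik}\xi^iz^k+|z|^2
\geq\kappa|\xi|^2+|z+\sigma^*\xi|^2
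\geq\frac{\kappa^2}{3}\big(|\xi|^2+|z|^2\big).
\]
Thus $\|v\|^2-2(\cA(u,v),u)\geq\frac{\kappa^2}{3}(\|Du\|^2+\|v\|^2)$. Also
$|(\cM-\cA)(u,v)|\leq C(|u|+|Du|+|v|)$. Lemma \ref{lem:ito} and Young's
inequality yield
\begin{multline}\label{eq:path}
\|u(t)\|^2+\frac{\kappa^2}{4}\int_t^T\big(\|Du\|^2+\|v\|^2\big)ds\\
\leq\|g\|^2+C\int_t^T\big(\|u\|^2+\|f\|_{H^{-1}}^2\big)ds
-2\int_t^T(u,v^k)\,dW^k_s .
\end{multline}
By the Burkholder-Davis-Gundy inequality,
\begin{equation}\label{eq:bdg}
E\sup_{t\leq T}\Big|\int_t^T(u,v^k)\,dW^k_s\Big|
\leq\frac14E\sup_{t\leq T}\|u(t)\|^2+C\|v\|_{\bH^0}^2<\infty ,
\end{equation}
so the stochastic integral has mean zero. Taking expectations in
\eqref{eq:path} and using Gronwall's inequality, we bound
$\sup_tE\|u(t)\|^2+\|Du\|_{\bH^0}^2+\|v\|_{\bH^0}^2$ by
$C(\|f\|_{\bH^{-1}}^2+\|g\|_{\bL}^2)$. Taking the supremum in \eqref{eq:path}
before the expectation and using \eqref{eq:bdg}, we obtain \eqref{eq:energy}.
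\medskip

\emph{Step 2.} For uniqueness, let $(u,v)$ be any solution with $f=0$ and
$g=0$. For a.e. $s$ we have $u(s)\in L^2(\Omega,\sF_s,L^2)$. Lemma
\ref{lem:ito} then permits Step 1 on $[s,T]$, so $(u,v)$ vanishes there. Let
$s\downarrow0$.
\medskip

\emph{Step 3.} For existence, choose $\eta_1,\eta_2,\ldots\in C_0^\infty(\cD)$
orthonormal in $L^2$, with span dense in $H^1_0$. Seek $u_N,v_N^k$ with values
in the span of $\eta_1,\dots,\eta_N$, satisfying \eqref{eq:weak} for $\eta$ in
that span. This is a linear backward SDE in $\bR^N$ with bounded predictable
coefficients and square-integrable data. By \cite{PaPe90}, such an equation
has a square-integrable adapted solution whose first component is continuous
with square-integrable supremum. Thus $(u_N,v_N)\in\cX$. The computation of
Step 1 applies to this pair, since it only tests the equation against $u_N$,
and gives \eqref{eq:energy} uniformly in $N$.

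Along a subsequence, $(u_N,v_N,u_N(0))$ has a weak limit $(u,v,u_0)$ in
$\bH^1_0\times\bH^0\times L^2(\Omega,\sF_0,L^2)$. Put
\[
\bar u(t)=u_0-\int_0^t[\cM(u,v)+f]\,ds+\int_0^tv^k\,dW^k_s .
\]
Bounded linear maps preserve weak convergence. So for every $t$ and $j$ we
have $(u_N(t),\eta_j)\to(\bar u(t),\eta_j)$ weakly in $L^2(\Omega)$, with
norms bounded uniformly in $t$. It follows that $\bar u(T)=g$ and that
$\bar u=u$ a.e. on $\Omega\times(0,T)$. Hence $(\bar u,v)$ is a solution, and
it lies in $\cX$ by Lemma \ref{lem:ito}.
\end{proof}

\section{The equation away from the boundary}

A solution that vanishes near $\partial\cD$ gains one derivative.

\begin{lem}\label{lem:int}
Let $(u,v)\in\cX$ solve \eqref{eq:gen} with $\cM=\cA$, $f\in\bH^0$ and
$g,Dg\in\bL$. Suppose that $u,v,f,g$ vanish on $\{\rho<\delta\}$ for some
constant $\delta>0$. Then $(D_lu,D_lv)\in\cX$ for $l=1,\dots,d$, and
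\[
\|(D_lu,D_lv)\|_{\cX}\leq C\big(\|f\|_{\bH^0}+\|g\|_{\bL}+\|Dg\|_{\bL}\big),
\]
with $C$ independent of $\delta$.
\end{lem}

\begin{proof}
Extend $u,v,f,g$ by zero to $\bR^d$. Let $e_l$ be the $l$th coordinate vector,
and for $0<h<\delta/4$ put
\[
\tau_hw=w(\cdot+he_l),\qquad
\nabla_hw=\frac{\tau_hw-w}{h}=D_l\int_0^1\tau_{sh}w\,ds .
\]
The pair $(\nabla_hu,\nabla_hv)$ vanishes on $\{\rho<3\delta/4\}$, so it
belongs to $\cX$. It solves \eqref{eq:gen} with $\cM=\cA$, terminal value
$\nabla_hg$ and free term $\nabla_hf+D_iJ^i_h$, where
\[
J_h^i=(\nabla_ha^{ij})\,\tau_hD_ju+(\nabla_h\sigma^{ik})\,\tau_hv^k
\quad\text{on }\{\rho>\delta/2\},\qquad J_h^i=0\quad\text{elsewhere}.
\]
Indeed, every term vanishes on $\{\rho<3\delta/4\}$, so it is enough to check
this for $\eta\in C_0^\infty(\cD)$ supported in $\{\rho>\delta/2\}$. For such
$\eta$ it is \eqref{eq:weak} with the test function
$-\nabla_{-h}\eta\in C_0^\infty(\cD)$.

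On $\{\rho>\delta/2\}$ the quotients $\nabla_ha$, $\nabla_h\sigma$ are bounded
by $K$ and tend a.e. to $D_la$, $D_l\sigma$. Translations are strongly
continuous isometries of $L^2(\bR^d)$. By dominated convergence, as
$h\downarrow0$,
\begin{gather*}
J^i_h\to(D_la^{ij})D_ju+(D_l\sigma^{ik})v^k\quad\text{in }\bH^0,\\
\nabla_hf\to D_lf\quad\text{in }\bH^{-1},\qquad
\nabla_hg\to D_lg\quad\text{in }\bL .
\end{gather*}
Applying \eqref{eq:energy} to differences, we see that
$(\nabla_hu,\nabla_hv)$ converges in $\cX$. The limit is $(D_lu,D_lv)$,
because $\nabla_h\to D_l$ on distributions. By \eqref{eq:energy} its norm is
at most
\[
C\big(\|f\|_{\bH^0}+\|Du\|_{\bH^0}+\|v\|_{\bH^0}+\|Dg\|_{\bL}\big),
\]
and \eqref{eq:energy} for $(u,v)$ itself bounds the two middle terms.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

There are three steps. Put $\Lambda=\tn{\psi F}_{n,Q}+\tn{\phi}_{n+1,\cD}$.
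Leibniz' rule gives
\[
\psi^{r+1}|D^rF|\leq\psi^r|D^r(\psi F)|+C\sum_{s<r}\psi^{s+1}|D^sF| ,
\]
so $\|\psi^{r+1}D^rF\|_{\bH^0}\leq C\Lambda$ for $r=0,\dots,n$ in turn.
\medskip

\emph{Step 1.} We set up the induction. Since
$|(F,\eta)|\leq\|\psi F\|\,\|\eta/\psi\|$, Lemma \ref{lem:hardy} gives
$\|F\|_{\bH^{-1}}\leq C\Lambda$. By Lemma \ref{lem:energy},
Eq.~\eqref{eq:main} has exactly one solution $(p,q)$, and the following
statement holds for $m=0$:
\begin{equation}\label{eq:ind}
\psi^{|\beta|}(D^\beta p,D^\beta q)\in\cX,\quad
\text{with norm at most }C\Lambda,\quad\text{for all }|\beta|\leq m .
\end{equation}
For any $m\leq n+1$, \eqref{eq:ind} implies
\begin{equation}\label{eq:R}
\|R_m\|_{\bH^0}\leq C\Lambda,\qquad\text{where}\quad
R_m=\sum_{r=0}^{m+1}\psi^{r-1}|D^rp|+\sum_{r=0}^{m}\psi^r|D^rq| .
\end{equation}
Indeed, for $r\leq m$ Lemma \ref{lem:hardy}, applied to $\psi^rD^rp$, bounds
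$\psi^{r-1}D^rp$. The term with $r=m+1$ is then bounded by means of
\begin{equation}\label{eq:prod}
\psi^sD_lw=D_l(\psi^sw)-s(D_l\psi)\,\psi^{s-1}w,
\end{equation}
with $s=m$ and $w=D^mp$.

For $m=n+1$, \eqref{eq:ind} and \eqref{eq:R} contain \eqref{eq:incl} and
\eqref{eq:est}. It therefore suffices to assume \eqref{eq:ind} for some
$m\leq n$ and deduce it for $m+1$.
\medskip

\emph{Step 2.} We differentiate the equation and cut it off. Fix $|\alpha|=m$
and put $(u,v)=(D^\alpha p,D^\alpha q)$. By \eqref{eq:R}, for a.e.
$(\omega,t)$ we have $p\in H^{m+1}_{loc}$ and $q\in H^m_{loc}$. So Leibniz'
rule holds in $H^{-1}_{loc}$ and gives $D^\alpha\cL(p,q)=\cA(u,v)+G$, where
\begin{align*}
G={}&\sum_{0\neq\gamma\leq\alpha}\binom{\alpha}{\gamma}
\big[(D^\gamma a^{ij})D^{\alpha-\gamma}D_{ij}p
+(D^\gamma\sigma^{ik})D^{\alpha-\gamma}D_iq^k\big]\\
&+D^\alpha\big(b^iD_ip-cp+\nu^kq^k\big)\\
&-(D_ia^{ij})D_ju-(D_i\sigma^{ik})v^k .
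\end{align*}
Estimate the first two lines by Assumption \ref{ass:3} and the third by
Assumption \ref{ass:4}. Since $\psi$ is bounded, we get, line by line,
\begin{align*}
\psi^{m+1}|G|\leq{}&C\sum_{r=0}^{m-1}\psi^{r+1}
\big(|D^{r+2}p|+|D^{r+1}q|\big)\\
&+C\sum_{r=0}^{m}\psi^r\big(\psi|D^{r+1}p|+|D^rp|+|D^rq|\big)\\
&+C\psi^{m+1}\big(|D^{m+1}p|+|D^mq|\big)\ \leq\ CR_m .
\end{align*}

Fix $\chi\in C^\infty(\bR)$ equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. For $\eps>0$ let
\[
\zeta_\eps=\chi(\psi/\eps)\,\psi^{m+1}.
\]
This function vanishes on $\{\rho<\rho_0\wedge\kappa\eps\}$. The derivatives
of $\chi(\psi/\eps)$ vanish outside $\{\eps\leq\psi\leq2\eps\}$, so
\begin{equation}\label{eq:zeta}
|D^r\zeta_\eps|\leq C\psi^{m+1-r},\qquad r=0,1,2 .
\end{equation}
Here and below $C$ does not depend on $\eps$.

Multiplication by a bounded function of $x$ with bounded gradient is a bounded
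operator on $\cX$. Hence
$(\zeta_\eps u,\zeta_\eps v)=\chi(\psi/\eps)\psi\cdot\psi^m(u,v)$ lies in
$\cX$. Test \eqref{eq:main} with $(-1)^mD^\alpha(\zeta_\eps\eta)\in H^1_0$,
where $\eta\in C_0^\infty(\cD)$. This shows that
$(\zeta_\eps u,\zeta_\eps v)$ solves \eqref{eq:gen} with $\cM=\cA$, terminal
value $g_\eps=\zeta_\eps D^\alpha\phi$ and free term
\begin{align*}
f_\eps&=\zeta_\eps\big[\cA(u,v)+G+D^\alpha F\big]
-\cA(\zeta_\eps u,\zeta_\eps v)\\
&=\zeta_\eps(G+D^\alpha F)
-(D_i\zeta_\eps)\big(a^{ij}D_ju+\sigma^{ik}v^k\big)
-D_i\big(a^{ij}uD_j\zeta_\eps\big).
\end{align*}
By \eqref{eq:zeta}, the last two terms are at most
$C(\psi^m|Du|+\psi^m|v|+\psi^{m-1}|u|)\leq CR_m$ in absolute value. Therefore
\begin{equation}\label{eq:dom}
\begin{split}
|f_\eps|&\leq C\big(R_m+\psi^{m+1}|D^mF|\big),\\
|g_\eps|+|Dg_\eps|&\leq C\big(\psi^m|D^m\phi|+\psi^{m+1}|D^{m+1}\phi|\big).
\end{split}
\end{equation}
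The right-hand sides have norm at most $C\Lambda$ in $\bH^0$ and $\bL$
respectively.
\medskip

\emph{Step 3.} We let $\eps\downarrow0$. On the open set $\{\psi>2\eps\}$ we
have $\zeta_\eps=\psi^{m+1}$. So at each point of $\cD$ the functions
$f_\eps$, $g_\eps$, $Dg_\eps$ do not depend on $\eps$ once $\eps$ is small. By
\eqref{eq:dom} and dominated convergence, $f_\eps$ converges in $\bH^0$, and
$g_\eps$, $Dg_\eps$ converge in $\bL$.

Apply Lemma \ref{lem:int} to the pairs $(\zeta_\eps u,\zeta_\eps v)$ and to
their differences. It shows that $D_l(\zeta_\eps u,\zeta_\eps v)$ converges in
$\cX$ to a limit of norm at most $C\Lambda$. The sets $\{\psi>2\eps\}$ exhaust
$\cD$, so this limit is $D_l(\psi^{m+1}u,\psi^{m+1}v)$. By \eqref{eq:prod},
\[
\psi^{m+1}(D_lu,D_lv)=D_l\big(\psi^{m+1}u,\psi^{m+1}v\big)
-(m+1)(D_l\psi)\cdot\psi^m(u,v).
\]
The last term also lies in $\cX$ with norm at most $C\Lambda$, by
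\eqref{eq:ind} and because $D_l\psi$ is bounded with bounded gradient. As
$\alpha$ and $l$ were arbitrary, \eqref{eq:ind} holds for $m+1$. This proves
the theorem. \qed

\begin{rmk}
The maps $\Phi$ were used only in Lemma \ref{lem:hardy}. Given that lemma, the
$C^{n+2}$ bound on $\psi$ can be replaced by bounds on $\psi$ and on
$\psi^{r-1}|D^r\psi|$ for $1\leq r\leq n+2$. These suffice for the estimate of
$F$ and for \eqref{eq:zeta}, and Hardy's inequality keeps multiplication by
$D_l\psi$ bounded on $\cX$. The same proof therefore gives Theorem
\ref{thm:main}, with $\psi$ a regularized distance and $C$ depending also on
$\cD$, in every bounded domain that satisfies Hardy's inequality. This is the
class of domains treated for forward equations in \cite{Kim14}, and it
contains all bounded Lipschitz domains.
\end{rmk}

\end{document}
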